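# A short proof of interpolation for the alternation-free μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the alternation-free modal μ-calculus has Craig interpolation, and in fact Lyndon interpolation. The interpolant is built by repeating two operations: solving a system of greatest fixpoint equations, and negating a formula. One model construction shows that it is correct. We also prove directly that the focus system of Marti & Venema is sound and complete, and so recover the effective, proof-theoretic form of their theorem.

## 1 Introduction

In this paper we prove the interpolation theorem for the alternation-free μ-calculus without using automata or transformations of proofs.

### 1.1 Interpolation for the alternation-free μ-calculus

An interpolant for a valid implication $\varphi\to\psi$ is a formula $\theta$ in the common vocabulary such that $\varphi\to\theta$ and $\theta\to\psi$ are valid. The full μ-calculus has uniform interpolation [7] and Lyndon interpolation [2]. For the alternation-free fragment, the difficulty is to keep $\theta$ inside the fragment. We know of two earlier ways to do this.

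Marti & Venema [14] apply Maehara's method to their cyclic system $\mathsf{Focus}$. They unravel a proof until its partition is balanced, colour its cycles with $\mu$ or $\nu$, read off an interpolant, and construct and verify two new cyclic proofs. Soundness and completeness of the system are obtained through infinite proofs, a normal form for these, and tableau games. Kloibhofer & Venema [11] treat the two-way μ-calculus in a similar way.

The second route goes through automata. One translates $\varphi$ and $\neg\psi$ into alternating Büchi automata, removes alternation [15], projects away the private letters, and separates the resulting languages by an alternation-free formula. The last step is Rabin's separation theorem [16], whose proof is a pumping argument on trees. See [10, 17] for this theorem and Kupferman & Vardi [13] for the modal setting. The Craig property of the fragment is credited in [1] to D'Agostino [6]. We recall her argument as being of this second kind, but have not been able to consult it.

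### 1.2 A proof by types

We call the set of formulas in the closure of $\varphi$ that hold at a point its *type*, and do the same for $\neg\psi$. Each type receives a description in the common vocabulary, and we strengthen these descriptions until two simple conditions hold. If they then failed to yield an interpolant, we could build a model of $\varphi\wedge\neg\psi$ in which the two formulas take turns. One of them follows the edges of an actual model until its pending least fixpoints are fulfilled, while the other merely stays locally consistent.

The argument consists of two propositions. Beyond basic syntax it relies only on the game semantics and on Bekić's principle. It applies to unguarded formulas and respects the polarity of letters.

Several ingredients are borrowed. Letting two Büchi conditions take turns is Rabin's idea [16]. Interpolation by eliminating pairs of types, and amalgamation by products of models, are known for logics without fixpoints [4, 5]. Our equations resemble characteristic formulas [18]. Our ranks are a simple case of the signatures of Streett & Emerson [19], and we use them in place of the breakpoints of [15]. The completeness proof combines the refocusing policy of [14] with an argument in the spirit of Kozen & Parikh [12]. What we add is the observation that a finite iteration on types can replace the removal of alternation, the projection and the pumping.

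### 1.3 Overview

Section 2 contains the preliminaries. Section 3 recalls the focus system, and Sections 4 and 5 prove it sound and complete. Interpolation is proved in Section 6, which can be read directly after Section 2: the focus system is needed only for Corollary 6.2, the formulation given in [14].

## 2 Preliminaries

### 2.1 The modal μ-calculus

**Syntax.** We use the grammar

$$\varphi ::= p \mid \overline p \mid x \mid \bot \mid \top \mid \varphi\vee\varphi \mid \varphi\wedge\varphi \mid \Diamond\varphi \mid \Box\varphi \mid \mu x.\varphi \mid \nu x.\varphi ,$$

where letters $p$ and variables $x$ come from disjoint sets. This differs from [14] only by a renaming of bound variables. The *literals* are $p$ and $\overline p$. The *negation* $\overline\varphi$ exchanges $p$ with $\overline p$ and each constant and operator with its dual, leaving variables unchanged.

An expression is *alternation free* if, for each of its subformulas $\eta x.\chi$ with $\eta\in\{\mu,\nu\}$, no free occurrence of $x$ in $\chi$ lies inside a fixpoint subformula of $\chi$ of the other kind. It is *guarded* if every such free occurrence lies inside a modal subformula of $\chi$. From now on a *formula* is an alternation-free expression without free variables.

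The *components* of a boolean or modal formula are its immediate subformulas. The only component of $\eta x.\chi$ is its unfolding $\chi[\eta x.\chi/x]$. A *trace* is a sequence of formulas, each a component of the previous one. The *closure* $\mathsf{Clos}(\varphi)$ is the set of formulas on traces starting at $\varphi$. It is finite, its literals occur in $\varphi$, and its members are guarded if $\varphi$ is.

**Semantics.** The *evaluation game* on a Kripke model $(S,R,V)$ has positions $(\chi,s)$, with $\chi$ a formula and $s\in S$. A move replaces $\chi$ by a component and, if $\chi$ is modal, replaces $s$ by a successor. Player $\exists$ moves at $\vee$ and $\Diamond$, player $\forall$ moves at $\wedge$ and $\Box$, and unfolding is automatic.

A player without a move at a modal formula loses. At a literal or constant, $\exists$ wins iff it is true. In an infinite match, one of the fixpoint formulas that occur infinitely often is a subformula of all the others, and $\exists$ wins iff this is a $\nu$-formula. We call the position $(\chi,s)$ *true* if $s\models\chi$.

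We use two textbook facts.

**Fact 2.1** (Game semantics [8, 9]). *Player $\exists$ has a winning strategy from a position iff the position is true. She has a single positional strategy that wins from all true positions.*

**Fact 2.2** (Bekić's principle [3]). *In every model, a system of monotone equations $x_k=e_k$, for $1\le k\le n$, has a greatest solution. It contains every family of sets $X$ with $X_k\subseteq e_k(X)$ for all $k$. It is obtained by substituting $\nu x_n.e_n$ for $x_n$ in the other equations, solving these, and substituting their solution into $\nu x_n.e_n$.*

In our application the $e_k$ are built with $\wedge,\vee,\Diamond,\Box$ from guarded formulas and fresh unknowns, and each occurrence of an unknown is under a modality. The substitutions then introduce only $\nu$-binders, leave the given formulas untouched, and keep the unknowns under modalities. Hence the solution consists of guarded, alternation-free formulas without new literals.

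### 2.2 The alternation-free fragment

The next two observations are well known. We include their proofs.

**Proposition 2.3.** *No trace contains both infinitely many $\mu$-formulas and infinitely many $\nu$-formulas. Hence $\exists$ wins an infinite match iff it passes $\nu$-formulas infinitely often, and $\forall$ wins iff it passes $\mu$-formulas infinitely often.*

*Proof.* In the syntax tree of the first formula, redirect each edge that ends in a variable to the binder of that variable. Let each node stand for its subformula, with free variables replaced by the formulas for which their binders stand. An infinite trace is then the image of a path in this graph.

Let $C$ be the set of nodes visited infinitely often, and let $r\in C$ have minimal depth. If $v\ne r$ is a binder in $C$, the path must keep leaving the subtree of $v$ in order to return to $r$. It therefore takes a redirected edge from this subtree to a binder $u\in C$ that is a proper ancestor of $v$. The variable of $u$ occurs free in the subformula at $v$, so $u$ and $v$ are of the same kind. Repeating this argument brings us to $r$. Thus all binders in $C$ are of one kind. ∎

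Given a positional strategy $\sigma$ for $\exists$, a *$\sigma$-move* is a move prescribed by $\sigma$, any move of $\forall$, or an unfolding.

**Proposition 2.4.** *For every model there are a positional strategy $\sigma$ and an ordinal rank $\rho(\chi,s)$ for each true position, with the following property. Every $\sigma$-move from a true position $(\chi,s)$ leads to a true position, and lowers the rank unless $\chi$ is a $\nu$-formula.*

*Proof.* Take $\sigma$ from Fact 2.1, so that $\sigma$-moves preserve truth. Consider the $\sigma$-moves from true positions whose formula is not a $\nu$-formula. An infinite sequence of these would be a match that follows $\sigma$ and is lost by $\exists$. So they form a well-founded relation, and we let $\rho$ be its rank function. ∎

## 3 The focus system

We recall the system of [14]. As in that paper, the formulas in sequents are guarded.

A *sequent* is a finite non-empty set of annotated formulas $\chi^a$, where $a$ is $f$ (*in focus*) or $u$. It is *valid* if the disjunction of its formulas is valid. The axioms are the sequents $\{p^a,\overline p^{\,b}\}$ and $\{\top^a\}$. The rules are as follows, where $\Diamond\Sigma=\{(\Diamond\chi)^a\mid\chi^a\in\Sigma\}$.

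$$
\frac{\varphi^a,\psi^a,\Sigma}{(\varphi\vee\psi)^a,\Sigma}\,\mathsf R_\vee\qquad
\frac{\varphi^a,\Sigma\qquad\psi^a,\Sigma}{(\varphi\wedge\psi)^a,\Sigma}\,\mathsf R_\wedge\qquad
\frac{\varphi^a,\Sigma}{(\Box\varphi)^a,\Diamond\Sigma}\,\mathsf R_\Box\qquad
\frac{\Sigma}{\varphi^a,\Sigma}\,\mathsf W
$$

$$
\frac{\varphi[\mu x.\varphi/x]^u,\Sigma}{(\mu x.\varphi)^a,\Sigma}\,\mathsf R_\mu\qquad
\frac{\varphi[\nu x.\varphi/x]^a,\Sigma}{(\nu x.\varphi)^a,\Sigma}\,\mathsf R_\nu\qquad
\frac{\varphi^f,\Sigma}{\varphi^u,\Sigma}\,\mathsf F\qquad
\frac{\varphi^u,\Sigma}{\varphi^f,\Sigma}\,\mathsf U
$$

**Definition 3.1.** A *$\mathsf{Focus}$-proof* is a finite tree built with these rules in which each leaf is an axiom or has a *companion*. A companion is a proper ancestor with the same sequent, such that on the path from the companion to the leaf

- (a) neither $\mathsf F$ nor $\mathsf U$ is applied;
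- (b) $\mathsf R_\Box$ is applied at least once;
- (c) every sequent has a formula in focus. ◁

In [14] companions are marked by a discharge rule whose premise equals its conclusion. Inserting or deleting these marks translates between the two presentations. Because of $\mathsf F$ and $\mathsf U$, the provability of a sequent does not depend on its annotations, so we may omit them when speaking of provability.

## 4 Soundness

**Theorem 4.1.** *Every provable sequent is valid.*

A *walk* in a proof proceeds from nodes to their children and from leaves to their companions.

**Proposition 4.2.** *An infinite walk passes $\mathsf R_\Box$ infinitely often. From some moment on it avoids $\mathsf F$ and $\mathsf U$, and all its sequents have a formula in focus.*

*Proof.* To return to an inner node $v$, the walk must jump from a leaf in the subtree of $v$ to $v$ or an ancestor of $v$. So every node visited infinitely often lies on a path from a companion to its leaf, and (a) and (c) apply.

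Some leaf is visited infinitely often. Since a subtree can only be entered through its root, the walk passes every node between this leaf and its companion infinitely often. Now apply (b). ∎

*Proof of Theorem 4.1.* Suppose that all formulas at the root of a proof are false at a point of some model, and take $\sigma$ and $\rho$ from Proposition 2.4. We walk through the proof while maintaining a point $s$ at which all formulas of the current sequent are false. At $\mathsf R_\wedge$ we follow the conjunct whose negation $\sigma$ selects. At $\mathsf R_\Box$, with box formula $\Box\varphi$, we move to the successor that $\sigma$ selects at $(\Diamond\overline\varphi,s)$. Elsewhere there is no choice, and $s$ stays the same. No axiom can be reached, so the walk is infinite.

From the moment given by Proposition 4.2, consider the largest rank $\rho(\overline\chi,s)$ with $\chi^f$ in the current sequent. Each focused formula of a premise is either carried over from the conclusion or is a component of a focused formula there. In the second case the two negations are related by a $\sigma$-move. This move lowers the rank, because $\mathsf R_\mu$ produces no focused formula. At $\mathsf R_\Box$ only the second case arises. So the largest rank never increases and decreases infinitely often, which is impossible. ∎

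## 5 Completeness

**Theorem 5.1.** *Every valid sequent is provable.*

Fix an unprovable sequent $\Gamma$, and let $\mathcal X$ be the finite set of unprovable sequents over the closure of its formulas.

Call a sequent $\Sigma$ *reducible* if it has a boolean or fixpoint member. In that case fix one such member. The *reducts* of $\Sigma$ are the premises of the corresponding rule, with that member removed from the context. If $\Sigma$ is irreducible, it has one reduct $\{\chi^a\}\cup\{\psi^b\mid(\Diamond\psi)^b\in\Sigma\}$ for each $(\Box\chi)^a\in\Sigma$, and it follows from any one of these by $\mathsf R_\Box$ and $\mathsf W$.

The *weight* of a sequent is the number of its boolean connectives and fixpoint operators outside the scope of modalities. By guardedness, the reducts of a reducible sequent have smaller weight.

**Proposition 5.2.** *The members of $\mathcal X$ can be given heights in $\mathbb N$ such that, for every $\Sigma\in\mathcal X$ with a formula in focus:*

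1. *if $\Sigma$ is reducible, then some reduct is in $\mathcal X$ and has smaller height;*
2. *if $\Sigma$ is irreducible, then all reducts are in $\mathcal X$ and have smaller height.*

*Proof.* Give height $0$ to the members with no formula in focus. Then, for as long as possible, give the next natural number to a further member that is reducible with some reduct already numbered, or irreducible with all reducts already numbered. Let $\mathcal Y$ be the set of members left over.

Each member of $\mathcal Y$ has a formula in focus. It also follows, without $\mathsf F$ or $\mathsf U$, from reducts that are provable or in $\mathcal Y$: from all its reducts if it is reducible, and from an unnumbered one otherwise.

Suppose that $\Sigma\in\mathcal Y$, and iterate these derivations starting from $\Sigma$. Attach a proof to each provable reduct, and stop at any reduct that has already been expanded on the same branch. The resulting tree is finite. Each path between repetitions satisfies (a). It satisfies (b), since otherwise the weight would decrease along it. It satisfies (c), since the conclusion of $\mathsf R_\Box$ or $\mathsf W$ has a formula in focus whenever the premise does. Thus $\Sigma$ is provable, a contradiction. Hence $\mathcal Y$ is empty. ∎

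*Proof of Theorem 5.1.* We refute $\Gamma$. The *run* of a sequent $\Sigma\in\mathcal X$ is obtained by repeating the following step. If no formula is in focus, *refocus* by putting all formulas in focus; by the rule $\mathsf F$ the result is still in $\mathcal X$. Otherwise, if the sequent is reducible, pass to a fixed reduct in $\mathcal X$ of smaller height. Since reductions lower the weight and refocusing preserves it, the run ends in an irreducible sequent $\Sigma^*$ with a formula in focus.

Define a model on $\mathcal X$. The successors of $\Sigma$ are the reducts of $\Sigma^*$, and $p$ holds at $\Sigma$ iff $\overline p$ is one of the formulas of $\Sigma^*$.

We show that $\forall$ wins from $(\chi,\Gamma)$ for each formula $\chi$ of $\Gamma$. He tracks an annotated copy of the current formula along the run of the current point, until that copy is reduced or the run ends.

- If the copy is reduced, the match moves to a component. This component appears in the next sequent, provided that he chooses conjuncts as the run does.
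- If it reaches $\Sigma^*$ as a literal or constant, it is false. Indeed $\Sigma^*$ is unprovable, so it contains neither $\top$ nor complementary literals.
- If it reaches $\Sigma^*$ as $\Box\psi$, he chooses the reduct belonging to it. If it does so as $\Diamond\psi$, then every reduct contains $\psi$. In both cases the annotation is kept.

In an infinite match he passes through infinitely many sequents. Every step other than refocusing lowers the height, so refocusing happens infinitely often. Between two refocusings the tracked formula must lose its focus, and this happens only when it is a $\mu$-formula being unfolded. So $\forall$ wins by Proposition 2.3. ∎

## 6 Interpolation

We now prove the main result. Its formulas $\varphi$ and $\psi$ need not be guarded, and $p$ and $\overline p$ count as different literals.

**Theorem 6.1 (Interpolation).** *Let $\varphi$ and $\psi$ be alternation-free formulas such that $\varphi\to\psi$ is valid. One can effectively find a guarded alternation-free formula $\theta$ such that $\varphi\to\theta$ and $\theta\to\psi$ are valid, and every literal of $\theta$ occurs in both $\varphi$ and $\psi$.*

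The interpolation theorem of [14] is a direct consequence.

**Corollary 6.2.** *From a $\mathsf{Focus}$-proof of $\Gamma$ and a partition $\Gamma^L\mid\Gamma^R$ of $\Gamma$, one can effectively obtain an alternation-free formula $\theta$, whose letters occur in both $\Gamma^L$ and $\Gamma^R$, together with $\mathsf{Focus}$-proofs of $\Gamma^L,\theta$ and of $\Gamma^R,\overline\theta$.*

*Proof.* By Theorem 4.1 we may apply Theorem 6.1 to $\varphi=\overline{\bigvee\Gamma^L}$ and $\psi=\bigvee\Gamma^R$. The two required sequents are then valid and guarded, so they are provable by Theorem 5.1. Proofs are finite and can be checked, so we find them by enumeration. ∎

For the proof of Theorem 6.1, put $\varphi_0=\varphi$ and $\varphi_1=\overline\psi$. For each *side* $i\in\{0,1\}$ let $\Phi_i=\mathsf{Clos}(\varphi_i)$, and let $L_i$ be the set of literals $\ell\in\Phi_i$ with $\overline\ell\in\Phi_{1-i}$. An *$i$-formula* is a guarded formula whose literals are in $L_i$. Note that the negation of an $i$-formula is a $(1-i)$-formula.

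Fix a model $\mathbb S=(S,R,V)$ in which every satisfiable formula holds at some point, for instance a disjoint union of models. The *$i$-types* are the sets

$$\mathrm{tp}_i(s)=\{\chi\in\Phi_i\mid s\models\chi\},\qquad s\in S.$$

There are finitely many of them, and we regard types of opposite sides as distinct. A type $A$ *meets* a formula if that formula holds at some point of type $A$. For types of the same side, we write $A\rightsquigarrow A'$ if $\Box\chi\in A$ implies $\chi\in A'$.

For an $i$-type $A$ and a family $x$ of variables or formulas indexed by the types, put

$$N_A(x)\;=\;\bigwedge(A\cap L_i)\;\wedge\;\Box\Big(\bigvee_{A\rightsquigarrow A'}x_{A'}\Big)\;\wedge\;\bigwedge_{\Diamond\chi\in A}\Diamond\Big(\bigvee_{A\rightsquigarrow A',\ \chi\in A'}x_{A'}\Big).$$

Empty conjunctions are $\top$ and empty disjunctions are $\bot$.

**Definition 6.3.** A *description* $\delta$ assigns to each $i$-type $A$, for $i=0,1$, an $i$-formula $\delta_A$ that holds at all points of type $A$. It is

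- *stable* if $\delta_A$ implies $N_A(\delta)$ for every type $A$;
- *symmetric* if, for all types $A,B$ of opposite sides, $A$ meets $\delta_B$ iff $B$ meets $\delta_A$. ◁

**Proposition 6.4.** *There is a stable and symmetric description, and one can be computed.*

**Proposition 6.5.** *Let $\delta$ be a stable and symmetric description, and let $A,B$ be types of opposite sides. If $A$ meets $\delta_B$, then $A\cup B$ is satisfiable.*

We first derive the theorem from these two propositions.

*Proof of Theorem 6.1.* Take $\delta$ from Proposition 6.4 and put

$$\theta=\bigvee\{\delta_B\mid B\text{ is a $0$-type with }\varphi\in B\}.$$

This is a $0$-formula, so it is guarded and its literals occur in both $\varphi$ and $\psi$. The implication $\varphi\to\theta$ holds throughout $\mathbb S$ and is therefore valid.

If $\theta\wedge\overline\psi$ were satisfiable, it would hold at a point of $\mathbb S$. Then some $1$-type containing $\overline\psi$ would meet $\delta_B$ for some $0$-type $B$ containing $\varphi$. By Proposition 6.5 the formula $\varphi\wedge\overline\psi$ would be satisfiable, contrary to assumption. ∎

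*Proof of Proposition 6.4.* We use two operations on descriptions. Both only strengthen the formulas $\delta_A$.

*Stabilisation.* Replace $\delta$ by the greatest solution of the equations

$$x_A=\delta_A\wedge N_A(x),$$

solved separately for each side. By Fact 2.2 and the comment after it, the solution for side $i$ consists of $i$-formulas. If each $x_{A'}$ is interpreted as the set of points of type $A'$, then every point of type $A$ satisfies $\delta_A\wedge N_A(x)$. The greatest solution therefore contains these sets, so it is again a description. It is stable because it satisfies the equations.

*Repair.* Suppose that $A$ and $B$ are of opposite sides and that $A$ meets $\delta_B$, while $B$ does not meet $\delta_A$. Replace $\delta_B$ by $\delta_B\wedge\overline{\delta_A}$. The result is a description, since no point of type $B$ satisfies $\delta_A$. And $A$ no longer meets $\delta_B$, since every point of type $A$ satisfies $\delta_A$.

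Start with $\delta_A=\top$ for all $A$, and stabilise. As long as the description is not symmetric, repair it and stabilise again. The finite set of pairs $(A,B)$ such that $A$ meets $\delta_B$ shrinks with every repair and never grows. So the process ends, and it ends with a stable and symmetric description.

Finally, a set $A\subseteq\Phi_i$ is a type that meets a formula $\xi$ iff $\xi\wedge\bigwedge A\wedge\bigwedge_{\chi\in\Phi_i\setminus A}\overline\chi$ is satisfiable. Satisfiability in the μ-calculus is decidable [19], so the process is effective. ∎

*Proof of Proposition 6.5.* Take $\sigma$ and $\rho$ for $\mathbb S$ from Proposition 2.4, and let $\Omega$ be an ordinal above all ranks.

*The model.* A *world* is a tuple $w=(s_0,s_1,i,c)$, with $s_0,s_1\in S$, $i\in\{0,1\}$ and $c\le\Omega$, such that

$$s_i\models\delta_{\mathrm{tp}_{1-i}(s_{1-i})}.$$

We say that side $i$ *leads*, that the other side *follows*, and that $c$ is the *clock*. By stability,

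$$s_i\models N_C(\delta),\quad\text{where } C=\mathrm{tp}_{1-i}(s_{1-i})\text{ is the follower's type.}\tag{$*$}$$

A letter holds at $w$ iff it belongs to $\mathrm{tp}_0(s_0)\cup\mathrm{tp}_1(s_1)$.

We define the successors of a world $w=(s,t,0,c)$; when side $1$ leads, the roles of the sides are exchanged. A *step* from $w$ is a pair $(s',t')$ of points such that

$$sRs',\qquad \mathrm{tp}_1(t)\rightsquigarrow\mathrm{tp}_1(t'),\qquad s'\models\delta_{\mathrm{tp}_1(t')}.$$

Each step gives $w$ one successor, as follows.

1. If $\rho(\chi,s')<c$ for some $\chi\in\mathrm{tp}_0(s')$, let $c'$ be the largest such rank. The successor is $(s',t',0,c')$.
2. Otherwise the lead changes. The type $\mathrm{tp}_0(s')$ meets $\delta_{\mathrm{tp}_1(t')}$, so by symmetry we can choose a point $t''\models\delta_{\mathrm{tp}_0(s')}$ with the same $1$-type as $t'$. The successor is $(s',t'',1,\Omega)$.

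In both cases the side that led at $w$ moves along $R$, and the type of the other side moves along $\rightsquigarrow$.

Since $A$ meets $\delta_B$, there is a world whose two types are $A$ and $B$. It therefore suffices to show that, for each side $j$, every $\chi\in\mathrm{tp}_j(s_j)$ is true at the world $w=(s_0,s_1,i,c)$.

*The strategy.* Fix $j$. For $\chi\in\Phi_j$, call $(\chi,s_j)$ the *shadow* of the position $(\chi,w)$. Player $\exists$ keeps the shadow true in $\mathbb S$, as follows.

- At a disjunction she copies the choice of $\sigma$ at the shadow. At conjunctions and fixpoint formulas the shadow stays true automatically.
- Suppose that $\chi$ is modal and $j$ leads. At a box, every move of $\forall$ takes $s_j$ to an $R$-successor, so the shadow stays true. At a diamond, $\sigma$ selects an $R$-successor of $s_j$. The box conjunct of $(*)$ extends this point to a step, and she takes that step.
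- Suppose that $\chi$ is modal and $j$ follows. At $\Box\chi'$, every step leads to a $j$-type containing $\chi'$, by the definition of $\rightsquigarrow$. At $\Diamond\chi'$, the corresponding diamond conjunct of $(*)$ provides a step to a $j$-type containing $\chi'$, and she takes that step.

Observe that each move induces a $\sigma$-move of the shadow, except possibly the modal moves made while $j$ follows.

*Finite matches.* Player $\exists$ never gets stuck and never reaches $\bot$. Any literal that she reaches is true at $w$, provided that $\mathrm{tp}_0(s_0)\cup\mathrm{tp}_1(s_1)$ contains no complementary literals. A single type contains no such pair. If $\ell$ were in the follower's type and $\overline\ell$ in the leader's, then $\ell\in L_{1-i}$. By $(*)$ the point $s_i$ would then satisfy $\ell$ as well as $\overline\ell$. So she wins all finite matches.

*Infinite matches.* Suppose that she loses an infinite match. By Proposition 2.3 the match has a tail without $\nu$-formulas, and on this tail every $\sigma$-move lowers the rank of the shadow. Hence the tail contains infinitely many modal moves. Since clause 1 lowers the clock, clause 2 is used infinitely often. So at some moment in the tail, side $j$ takes the lead with clock $\Omega$.

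We claim that from this moment on, $j$ leads and the rank of the shadow is at most the clock. A non-modal move keeps the world and lowers the rank. A modal move from a world with clock $c$ leads to a shadow of rank less than $c$. Hence clause 1 applies, and the new clock is at least this rank. This proves the claim. But then clause 2 is never used again, a contradiction.

So the strategy is winning, and Fact 2.1 completes the proof. ∎

**Remark 6.6.** We used the alternation-freeness of $\varphi_0$ and $\varphi_1$ only to know that $\exists$ wins every match that passes $\nu$-formulas infinitely often. The proof therefore applies to any two contradictory μ-calculus formulas with this Büchi property, if $\mathbb S$ is chosen to realise all satisfiable μ-calculus formulas. The formula $\theta$ is still alternation free. Thus a separation theorem in the style of Rabin comes out of the argument as well. ◁

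## 7 Conclusion & Questions

We have obtained alternation-free interpolants by stabilising and repairing descriptions of types. Stabilisation introduces only greatest fixpoints, and least fixpoints arise only when a repair negates a finished formula. This is why no alternation can occur. We end with two questions.

1. The construction in [14] transforms the given proof, whereas Corollary 6.2 uses that proof only as evidence of validity. Can a proof be used to guide the repairs, and so replace the satisfiability tests?
2. Does the method extend to the alternation-free two-way μ-calculus, whose interpolation problem is raised in [11]? There a match can move backwards across a change of lead, so the clock argument does not apply as it stands.
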